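# Three-State Anti-ferromagnetic Potts Model with Many Spins per Site: Proof of XY Critical Amplitudes in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the anti-ferromagnetic 3-state Potts model with $n$ spins on each site of the simple cubic lattice. For large $n$ we prove that its block magnetizations have asymptotically the same joint law as those of the XY model with $2n/3$ rotators per site. This holds throughout the critical window and for lattice sizes $n\le L\le n^{4/3-\varepsilon}$, far beyond the Ginzburg length $n$. In particular the cumulants of the two models agree. We also prove that $U(1)$ symmetry is restored up to $L=n^{5/3-\varepsilon}$, and that the exponent $5/3$ is sharp. The case $n=1$ and the limit $L\to\infty$ at fixed $n$ are not covered.

## 1. Introduction

A critical point can have more symmetry than its Hamiltonian. For spatial rotations, rigorous results in three dimensions have recently appeared [1]. For internal symmetries, the classic example is the anti-ferromagnetic (AF) 3-state Potts model. Banavar, Grest and Jasnow [2] conjectured that it acquires a $U(1)$ symmetry and belongs to the XY universality class.

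Gottlob and Hasenbusch [3] tested this by simulation. They found that three cumulants agree with those of the XY model within errors, and that the critical order parameter is distributed isotropically. Below the transition, other authors proposed a permutationally symmetric phase [4] or a rotationally symmetric one [5]. Oshikawa [6] explained the latter as a crossover caused by a dangerously irrelevant sixfold anisotropy.

These arguments are numerical or heuristic. We know of no proof that a 3-state Potts anti-ferromagnet on a cubic lattice with equivalent sub-lattices shares its non-Gaussian critical amplitudes with an XY model.

We give such a proof when each site carries many spins. We integrate out the fluctuations up to a scale slightly below the Ginzburg length, and show that the two models then have the same effective weight. The remaining integral is strongly coupled, but we never need to evaluate it.

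Section 2 defines the models and observables. Section 3 states and proves the theorem. Section 4 relates it to earlier work, and section 5 concludes.

## 2. Order parameter and cumulants

Let $\Lambda=(\mathbb Z/L\mathbb Z)^3$ with $4\mid L$, and let $3\mid n$. The Potts model has spins $\sigma_{x,i}\in\{1,2,3\}$, $1\le i\le n$, with weight
$$\exp\Big(-K\sum_{\langle xy\rangle}\sum_{i,j}\delta_{\sigma_{x,i},\sigma_{y,j}}\Big).$$
All couplings are anti-ferromagnetic, and $n=1$ would give the model of [3]. Identify $\mathbb R^2$ with $\mathbb C$, write $(-1)^x=(-1)^{x_1+x_2+x_3}$, and put $s_{x,i}=(-1)^xe^{2\pi \mathrm i\sigma_{x,i}/3}$.

The XY model has $2n/3$ unit vectors $s_{x,i}$ per site, with weight $\exp(K\sum_{\langle xy\rangle}\sum_{i,j}s_{x,i}\cdot s_{y,j})$.

In either model let $n_s$ be the number of spins per site, and set
$$b=2nK,\qquad z_x=\frac1{n_s}\sum_i s_{x,i},\qquad X_x=\sqrt{2bn_s}\,z_x .$$
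Let $A$ be the operator with symbol $\omega(p)=1-\frac13\sum_i\cos p_i$. Both models then have weight
$$e^{-\frac12\langle X,AX\rangle}\prod_x e^{|X_x|^2/2}\,d\mu_x(X_x),\tag{1}$$
where $\mu_x$ is the law of $X_x$ for independent uniform spins.

Divide $\Lambda$ into eight cubes $I$ of side $L/2$. Put $M_I=\sum_{x\in I}X_x$ and $M=\sum_IM_I$. As in [3], consider
$$\chi=\frac{\langle|M|^2\rangle}{2bL^3},\qquad U_L=1-\frac{\langle|M|^4\rangle}{3\langle|M|^2\rangle^2},\qquad NN=\frac{\langle M_I\cdot M_J\rangle}{\langle|M_I|^2\rangle},$$
where $I,J$ are adjacent. The cumulant $U_{L/2}$ is $U_L$ with $M_I$ in place of $M$.

Fix $0<\varepsilon<1/10$ and put $\Theta=n^{\varepsilon/10}$. The *critical window* is
$$K=\frac1{2n}+\frac{3(G_*-1)}{4n^2}+\frac{\tau}{2n^3},\qquad|\tau|\le\Theta^4,\tag{2}$$
where $G_*=\int_{[-\pi,\pi]^3}d^3p/((2\pi)^3\omega)=1.516\ldots$ is Watson's integral.

We call two families $(M_I)$ and $(M_I')$ *equivalent* if they can be coupled so that
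$$\|Y-Y'\|_p\le Cn^{-c}\|Y\|_p$$
for every $p\ge2$, for $Y=M$ and for each $Y=M_I$. Here $C,c>0$ depend only on $\varepsilon$ and $p$.

## 3. Results

**Theorem.** *Let $n\to\infty$ with $n\le L\le n^2$. The Potts model satisfies the following, uniformly in $L$ and in the window (2).*

**(a)** *At $\tau=-\Theta^4$ we have $U_L\to1/3$ and $\chi\sim n^2/|\tau|$. At $\tau=\Theta^4$ we have $U_L\to2/3$ and $\chi\sim4\tau L^3/(3n)$.*

**(b)** *There is a number $c_n$, independent of $L$ and $\tau$, with $|c_n|\le(\ln n)^C$, such that for $L\le n^{4/3-\varepsilon}$ the block magnetizations are equivalent to those of the XY model at coupling $K+c_n/(2n^3)$.*

**(c)** *For $L\le n^{5/3-\varepsilon}$, the family $(M_I)$ is equivalent to $(e^{\mathrm i\theta}M_I)$, uniformly in $\theta$.*

**(d)** *For $L\ge n^{5/3}$ and $\tau=\Theta^4$, we have $\langle\cos(6\arg M)\rangle\to1$.*

By (a), the window contains the whole passage from disorder to order.

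Put $\lambda=n^{-1/2}$, $\ell_*=n\Theta^{-3}$ and $\boldsymbol\pi=(\pi,\pi,\pi)$. We write $f\lesssim g$ for $f\le(\ln n)^Cg$. A quantity is *negligible* if it is $O(n^{-N})$ for every $N$. Constants may depend on $\varepsilon$. Sections 3.1 and 3.2 apply to both models, for $|\tau|\le2\Theta^4$.

### 3.1 The effective potential

Choose a smooth non-increasing $\kappa$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $\ell\ge1$ define
$$\Gamma_\ell=(1-\kappa(\ell^2\omega))\big(\tfrac1\omega-\tfrac14\big),\qquad G_\ell=\Gamma_\ell+\tfrac14,\qquad T_\ell=\kappa(\ell^2\omega)\big(1-\tfrac\omega4\big).$$
Let $E_\ell$ be the space of fields with Fourier support in $\{\omega\le3/\ell^2\}$. The derivative $\dot\Gamma_\ell$ has range in $E_\ell$. Its symbol is smooth on the scale $1/\ell$, so for $\ell\le n$
$$|\dot\Gamma_\ell(x)|\le C_N\ell^{-2}(1+|x|/\ell)^{-N}.\tag{3}$$

Let $Q$ be the infinite measure under which $\psi_\ell=m+\rho_\ell$, with the following ingredients. The constant $m$ has Lebesgue measure. The field $\rho_\ell$ is Gaussian, with independent increments in $\ell$ and covariance $\kappa(\ell^2\omega)(1/\omega-1/4)$ per component on the modes $p\ne0$. Consider the joint weight
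$$dQ(\psi)\prod_x e^{|X_x|^2/2-2|X_x-\psi_{1,x}|^2}d\mu_x(X_x).\tag{4}$$
Its $X$-marginal is proportional to (1). By Gaussian conditioning,
$$\psi_\ell=T_\ell X+\xi_\ell,\tag{5}$$
where $\xi$ is a centred Gaussian process independent of $X$, and $\xi_\ell$ has covariance $T_\ell(1-T_\ell)/\omega$. Integrating out $X$ instead gives $e^{-v(\psi_1)}dQ$, where $v$ is a sum of single-site terms.

For small $|z|$, the mass function or density of $z_x$ has an all-order expansion
$$\text{const}\cdot\exp(-n_sH+H_1+H_2/n_s+\cdots).$$
The coefficients are smooth, $H$ is the Cramér function, and $H_1=\frac12\ln\det H''$. For Potts spins this is Stirling's formula. For rotators it is the saddle-point expansion [7], which applies because the tilted characteristic functions decay like $|t|^{-1/2}$, uniformly for small tilts.

On an even Potts site, dropping the constant in $H_1$,
$$H=|z|^2-\tfrac13\mathrm{Re}\,z^3+\tfrac12|z|^4-\tfrac12|z|^2\mathrm{Re}\,z^3+\tfrac23|z|^6+\tfrac1{15}\mathrm{Re}\,z^6+\cdots,\qquad H_1=\tfrac32|z|^2+\cdots.\tag{6}$$
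On an odd site replace $z$ by $-z$. For rotators, $H=|z|^2+\frac14|z|^4+\cdots$ and $H_1=|z|^2+\cdots$.

Expand $n_sH-H_1-\cdots-|X|^2/2$ at fixed $X$, using (2). This gives a formal series $V=\sum_r\lambda^rV^{(r)}$ with
$$\begin{aligned}\text{Potts:}&\quad V^{(1)}=-\tfrac{(-1)^x}{6\sqrt2}\mathrm{Re}\,X^3,&V^{(2)}&=\tfrac18|X|^4-\tfrac34G_*|X|^2,\\ \text{XY:}&\quad V^{(1)}=0,&V^{(2)}&=\tfrac3{32}|X|^4-\tfrac34G_*|X|^2.\end{aligned}$$
The non-constant terms of $V^{(r)}$ have degrees $2\le k\le r+2$ with $k\equiv r \pmod 2$, and coefficients $O(\Theta^{r+2-k})$. The parameter $\tau$ first appears in $V^{(4)}$, as $-\tau|X|^2/2$.

Let $\zeta$ be Gaussian with covariance $G_\ell$. Define $W^{(r)}_\ell(\psi)$ as the coefficient of $\lambda^r$ in the formal series $-\ln\mathbb E\exp(-\sum_xV(\psi_x+\zeta_x))$. Put $W_\ell=\sum_{r\le R}\lambda^rW_\ell^{(r)}$, where $R$ is a large constant depending on $\varepsilon$.

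**Lemma 1.** *If $\|\psi\|_\infty\le n^{5/12}$, then $v(\psi)=W_1(\psi)+\mathrm{const}+O(1/n)$.*

*Proof.* Put $y=\psi_x/\sqrt{2bn_s}=O(n^{-1/12})$. The leading exponent in the single-site integral is $-n_s[H(z)-b|z|^2+4b|z-y|^2]$. Outside a small fixed disc the integrand is exponentially negligible, so we insert a smooth cutoff. Inside, the bracket has a unique non-degenerate minimum.

In the Potts case the sum over $z$ has mesh of order $1/n$, while the peak has width $n^{-1/2}$. Poisson summation therefore replaces the sum by an integral with negligible relative error.

Laplace's method gives an expansion $n_s\Phi_0+\Phi_1+\Phi_2/n_s+\cdots$ of minus the logarithm, with $\Phi_j$ smooth in $(y,b)$. Its Taylor expansion is the formal series defining $W_1$. For large $R$ the remainder is $O(n^{-7})$ per site. ∎

The coefficients obey Polchinski's equation [8]:
$$\partial_\ell W^{(r)}=\tfrac12\Delta_{\dot\Gamma}W^{(r)}-\tfrac12\sum_{r'+r''=r}\langle\nabla W^{(r')},\dot\Gamma\nabla W^{(r'')}\rangle.\tag{7}$$
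Write $w_{r,k}$ for the part of $W^{(r)}$ of degree $k$. Threefold symmetry excludes $k=1$.

A unit translation multiplies $W^{(r)}$ by $(-1)^r$. So even orders have total momentum $0$, and odd orders have total momentum $\boldsymbol\pi$. Fix a constant $\ell_0\ge4$ so large that any $R+2$ momenta from $E_{\ell_0}$ have a sum smaller than $\pi/2$ in each coordinate. Then **all odd orders vanish on $E_{\ell_0}$**.

For a kernel of degree $k$ put
$$|w|_\ell=L^{-3}\sum_{x_1,\dots,x_k}|w(x_1,\dots,x_k)|\,(1+\mathrm{diam}\{x_i\}/\ell)^2 .$$
By (3), $|w_{r,k}|_1\le C\Theta^{r+2-k}$ for $\ell\le\ell_0$. For $\ell\ge\ell_0$, let $[w]_\ell$ be the infimum of $|w'|_\ell$ over translation-invariant kernels $w'$ that define the same polynomial on $E_\ell$. It decreases with $\ell$.

If $w$ is translation invariant and vanishes on constant fields, then
$$[w]_\ell\le C(s/\ell)\,|w|_s\qquad(s\le\ell).\tag{8}$$
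To see this, convolve each argument with the kernel of $\kappa(\ell^2\omega/4)$, which does not change $w$ on $E_\ell$. Subtract the same expression with all these kernels centred at $x_1$, which is zero. Moving a centre by $d$ costs at most $C(d/\ell)(1+d/\ell)$, and (8) follows. A quadratic kernel that is scalar in the spin indices is even in $x_1-x_2$. Only a second difference then remains, and the factor improves to $(s/\ell)^2$.

**Lemma 2.** *Let $\ell_0\le\ell\le\ell_*$, let $r\le R$ be even, and put $e=(r+k)/2-3$.*

1. *$[w_{r,k}]_\ell\lesssim\Theta^{r+2-k}\ell^{e}$. Moreover $[w_{2,2}]_\ell\lesssim1/\ell$, $[w_{4,2}+\frac\tau2\sum|\psi_x|^2]_\ell\lesssim1$, and $w_{2,4}(m)=\frac3{32}L^3|m|^4$ for constant $m$.*
2. *For a suitable $c_n$, the Potts kernels at $\tau$ and the XY kernels at $\tau+c_n$ differ by $\lesssim\Theta^{r+2-k}\ell^{e-1}$.*
3. *Rotating $\psi$ changes $w_{r,k}$ by $\lesssim\Theta^{r+2-k}\ell^{e-2}$, and not at all if $k\le4$.*

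*Proof.* We start with $r=2$ and write $G=G_\ell$. Up to a constant, Wick's theorem gives for the Potts model
$$\begin{aligned}W^{(2)}={}&\sum_x\Big[\tfrac18|\psi_x|^4+\big(G(0)-\tfrac34G_*\big)|\psi_x|^2\Big]\\&-\sum_{x,y}(-1)^{x-y}\Big[\tfrac1{16}G(x-y)\,\mathrm{Re}\,\psi_x^2\bar\psi_y^2+\tfrac14G(x-y)^2\,\psi_x\cdot\psi_y\Big].\end{aligned}$$
For the XY model it gives
$$W^{(2)}=\sum_x\big[\tfrac3{32}|\psi_x|^4+\tfrac34(G(0)-G_*)|\psi_x|^2\big].\tag{9}$$

We have $\hat G(\boldsymbol\pi)=\frac12$, and $G(0)=G_*+O(1/\ell)$ by (3). Since $\omega(p+\boldsymbol\pi)=2-\omega(p)$, the function
$$\hat G(p)\hat G(p+\boldsymbol\pi)-\tfrac12\big(\hat G(p)+\hat G(p+\boldsymbol\pi)\big)$$
is bounded, and it vanishes outside a fraction $O(\ell^{-3})$ of the momenta. Hence $\sum_x(-1)^xG(x)^2=G(0)+O(\ell^{-3})$. On constant fields the Potts expression therefore equals (9), up to $O(\ell^{-3})$ in the quadratic coefficient.

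By (7), $w_{2,4}$ does not change for $\ell\ge\ell_0$. The kernel $w_{2,2}$ changes only by contracting $w_{2,4}$ with the bounded function $\Gamma_\ell-\Gamma_{\ell_0}$. Both thus have representatives with bounded $|\cdot|_1$, and $w_{2,2}$ is scalar by colour symmetry. By (8), they differ from the terms of (9) by $O(\ell^{-1})$ and $O(\ell^{-2})$ respectively. This proves 1 and 2 for $r=2$.

For $r\ge4$ we use induction, upward in $r$ and downward in $k$. By (3), equation (7) gives
$$[\partial_sw_{r,k}]_s\le Cs^{-2}[w_{r,k+2}]_s+Cs\sum_{\substack{r'+r''=r\\k'+k''=k+2}}[w_{r',k'}]_s[w_{r'',k''}]_s.\tag{10}$$
The right side is $\lesssim\Theta^{r+2-k}s^{e-1}$. Since $e\ge0$, integration from $\ell_0$ proves the general bound. The term $-\frac\tau2\sum|\psi_x|^2$ is the only $\tau$-dependence at order four, which gives the statement on $w_{4,2}$.

Differences obey (10) with one factor in each term replaced by a difference. The same induction proves 2 whenever $e\ge1$. This leaves the difference $D$ of the kernels $w_{4,2}$, for which $[\partial_sD]_s\lesssim s^{-2}$.

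Choose $c_n$ so that $D(\ell_*)$ vanishes on constant fields. Then $|c_n|\lesssim1$, and $c_n$ does not depend on $\tau$. The condition involves finitely many Feynman diagrams, whose propagator is negligible beyond distance $\ell_*\Theta\ll L$. So one $c_n$ serves for all $L$, up to a negligible error.

Split $D(\ell)$ into a multiple of $\sum|\psi_x|^2$ and a part that vanishes on constants. The first is $\lesssim\int_\ell^{\ell_*}s^{-2}ds+\ell^{-1}$. By (8), the second is $\lesssim\ell^{-1}+\int_{\ell_0}^\ell(s/\ell)s^{-2}ds$. Both are $\lesssim1/\ell$, which completes 2.

For 3, note that the rotated potential also solves (7). An even polynomial of degree at most four with threefold symmetry is $U(1)$ invariant, because its charges lie in $\{0,\pm2,\pm4\}$. For $k\ge6$ we have $r\ge4$ and $e\ge2$, so the induction for differences closes with the gain $\ell^{-2}$. ∎

For $\psi\in E_\ell$ with $\|\psi\|_\infty\le B$, Lemma 2 gives
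$$\lambda^r|w_{r,k}(\psi)|\lesssim L^3\ell^{-2}B^2\,(\lambda\ell B)^{k-2}\,(\lambda\Theta\ell^{1/2})^{r+2-k}.\tag{11}$$
The gradient on $E_\ell$, in supremum norm, obeys this bound divided by $L^3B$. The Hessian, in operator norm, obeys it divided by $L^3B^2$. For $\ell\le\ell_0$ these bounds hold for all fields and all orders.

Call $(\ell,B)$ *admissible* if
$$\ell_0\le\ell\le\ell_*,\qquad \ell^{-1/2}\le B\le n^{2/5}\ln n,\qquad\lambda\ell B\lesssim\Theta^{-1/2}.$$
Both expansion parameters in (11) are then $\lesssim\Theta^{-1/2}$.

Put $\beta_s=B+s^{-1/2}\ln^3n$ for $s\ge\ell_0$, and $\beta_s=\beta_{\ell_0}+n^{2/5}\ln n$ for $s<\ell_0$. A path is *good* if $\|\psi_s\|_\infty\le2\beta_s$ for all $1\le s\le\ell$.

**Lemma 3.** *Let $(\ell,B)$ be admissible, $\psi\in E_\ell$ and $\|\psi\|_\infty\le B$. Then*
$$\mathbb E_Q\big[e^{-v(\psi_1)};\text{good}\mid\psi_\ell=\psi\big]=\mathrm{const}\cdot e^{-W_\ell(\psi)}(1+O(1/n)).$$
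*For $\ell=\ell_0$ the condition $\psi\in E_\ell$ may be dropped, the path being $\psi$ plus the Gaussian increments.*

*Proof.* Run $s$ downward from $\ell$ to $1$, and stop if the path ceases to be good. The truncated sum $W_s$ solves Polchinski's equation up to the quadratic terms with $r'+r''>R$. By (3) and (11), these are $\lesssim L^3s^{-3}\beta_s^2\Theta^{-R/2}$. For large $R$ their integral is $O(1/n)$.

Itô's formula and Lemma 1 give, on good paths,
$$e^{-v(\psi_1)}=\mathrm{const}\cdot e^{-W_\ell(\psi)}\,\mathcal E\,(1+O(1/n)),$$
where $\mathcal E$ is the stochastic exponential of $-\int\langle\nabla W_s,d\psi_s\rangle$. By Girsanov's theorem, $\mathcal E$ adds the drift $-\dot\Gamma_s\nabla W_s$.

The drift accumulated down to scale $s$ is $\lesssim\Theta^{-1/2}\beta_s$. The noise at one site has variance at most $C/s$. By Doob's inequality on dyadic intervals, it stays below $s^{-1/2}\ln^2n$ at all sites and scales, except with negligible probability. So the drifted path is good except with negligible probability. ∎

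### 3.2 Control of the fluctuations

We use the chessboard estimate [9] in the following form. Suppose a nearest-neighbour Gibbs measure on $\Lambda$ is invariant under reflections in the planes $x_i\in\mathbb Z$. If each $F_c\ge0$ depends on the corners of the unit cube $c$, then
$$\Big\langle\prod_cF_c\Big\rangle\le\prod_c\langle F_c^\sharp\rangle^{1/L^3},$$
where $F_c^\sharp$ is the product of the $L^3$ reflected copies of $F_c$.

**Lemma 4.** *Tilt (1) by $e^{\langle f,X\rangle}$, where $f$ has period two in each direction and $\|f\|_\infty\le1$. Then $\|X\|_\infty\le n^{2/5}$ except with negligible probability.*

*Proof.* For the Potts model, let $u_j/3$ and $u'_j/3$ be the colour frequencies at the ends $x,y$ of an edge. Then
$$H_x(z_x)+H_y(z_y)-2z_x\cdot z_y=\tfrac13\sum_j\big(u_j\ln u_j+u'_j\ln u'_j+u_ju'_j-2u_j-2u'_j+3\big).$$
The $j$-th term is minimal at $u'_j=e^{1-u_j}$. There it equals $g(u_j)$, where $g(u)=u\ln u-2u+3-e^{1-u}$. We have $g(1)=g'(1)=0$ and
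$$g''(u)=(1-ue^{1-u})/u\ge c(u-1)^2\qquad(0<u\le3).$$
By symmetry the edge expression is at least $c(|z_x|^4+|z_y|^4)$. Each of the $O(n^2)$ values of $z_x$ has $\mu_x$-probability at most $e^{-nH_x}$.

For the XY model, cover the unit disc by $O(n^2)$ cells of diameter $1/n$. Chernoff's bound with field $2z$ gives the cell at $z$ probability at most $Ce^{-n_s(|z|^2+c|z|^4)}$. This uses $\ln I_0(2t)\le t^2-ct^4$ on $[0,1]$.

Since $b-1=O(1/n)$, a configuration of values or cells has weight at most $\exp(CL^3-cn\sum|z_x|^4)$ in either model. By Young's inequality, the tilt at worst halves $c$ and adds $Cn^{1/3}L^3$ to the exponent. The partition function is at least $1$ by Jensen's inequality.

So the event that $|X_x|>n^{2/5}$ on a whole translate of $(2\mathbb Z)^3$ has probability at most $e^{-cn^{3/5}L^3}$. The chessboard estimate and a union bound finish the proof. ∎

The usual proof of Gaussian domination [10] reflects between lattice planes, which is not possible for the anti-ferromagnet. The next lemma replaces it. Let $A'$ be the Laplacian along face diagonals, with symbol $\omega'=1-\frac13\sum_{i<j}\cos p_i\cos p_j$. This symbol vanishes only at $0$ and $\boldsymbol\pi$, and does so quadratically.

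**Lemma 5.** *There are $c,C>0$ such that $\langle e^{\langle f,X\rangle}\rangle\le C$ whenever $f$ sums to zero on each sub-lattice and $\langle f,A'^{-1}f\rangle\le c$.*

*Proof.* First let $f$ have period two, zero sum on each sub-lattice, and $\|f\|_\infty\le1$. Put $u=A^{-1}f$. Replace $\psi_1$ by $\psi_1+u$ in (4), and call the total mass $Z(u)$. Integrating over $Q$ gives
$$Z(u)=Z(0)\,e^{-\langle f,u\rangle/2}\,\langle e^{\langle f,X\rangle}\rangle .$$
Take $B=n^{2/5}\ln n$. By Lemma 4 and (5), with $X-u$ in place of $X$, the shifted path is good and $\|\psi_{\ell_0}\|_\infty\le B/2$, except with negligible probability. Lemma 3 gives
$$Z(u)=\mathrm{const}\cdot(1+o(1))\int_{\|\psi\|_\infty\le B/2}e^{-W_{\ell_0}(\psi+u)}\,dQ,\qquad\psi=\psi_{\ell_0}.$$

Each momentum of $u$ has both a coordinate $0$ and a coordinate $\pi$. The momenta of $\nabla W_{\ell_0}(\psi)$ lie near $0$ or $\boldsymbol\pi$. Hence $\langle\nabla W_{\ell_0}(\psi),u\rangle=0$. The Hessian is bounded by (11), so
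$$\ln\langle e^{\langle f,X\rangle}\rangle\le C\langle f,f\rangle+C.\tag{12}$$

For general $f$, put $h=A'^{-1}f$. Then $\langle f,X\rangle=\sum_ca_c(X)$, where
$$a_c(X)=\tfrac1{24}\sum_{\{x,y\}}(h_x-h_y)\cdot(X_x-X_y)$$
and the sum runs over the twelve face diagonals of the cube $c$. The coefficients satisfy $\sum_c|a_c|^2\le C\langle f,A'^{-1}f\rangle$.

Summing the reflected copies of $a_c$ gives a source of period two with zero sum on each sub-lattice. If the constant in the hypothesis is small, (12) applies to it. The chessboard estimate then yields $\ln\langle e^{\langle f,X\rangle}\rangle\le C\sum_c|a_c|^2+C$. ∎

Let $\bar X=M/L^3$. For dyadic $2\le t\le n$, take $f$ to be the kernel of $\kappa(t^2\omega)$, centred at any site, minus $L^{-3}$. Then $\langle f,A'^{-1}f\rangle\le C/t$. By Lemma 5,
$$\|\kappa(t^2\omega)X-\bar X\|_\infty\le t^{-1/2}\ln^2n$$
for all such $t$, except with negligible probability.

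For $s/4<t\le s/2$ we have $T_s=T_s\kappa(t^2\omega)$, and $T_s$ is uniformly bounded in supremum norm. The process $\xi_s$ has the law of $\psi_s-T_sX$ for the free field. It obeys the same bound, by this argument and Doob's inequality. Hence, except with negligible probability,
$$\|\psi_s-\bar X\|_\infty\le Cs^{-1/2}\ln^2n\quad(\ell_0\le s\le\ell_*),\qquad\|\psi_s\|_\infty\le Cn^{2/5}\quad(1\le s\le\ell_*).\tag{13}$$

It remains to control the constant mode. Let $(\ell,B)$ be admissible with $B\ge\lambda\Theta^2$ and $B^2\ell\ge\Theta$. Suppose $|m|\le4B$ and $\|\rho\|_\infty\lesssim\ell^{-1/2}$. Then
$$L^{-3}W_\ell(m+\rho)=\mathrm{const}+\tfrac3{32}\lambda^2|m|^4-\tfrac\tau2\lambda^4|m|^2+\mathrm{err},\qquad|\mathrm{err}|\lesssim\Theta^{-1/2}\lambda^2B^4.\tag{14}$$
Indeed, by Lemma 2 and (11) the error has three sources:

- Dropping $\rho$ in the two displayed terms costs $\lesssim(\lambda^2B^3+\lambda^4\Theta^4B)\ell^{-1/2}$.
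- The kernel $w_{2,2}$ and the rest of $w_{4,2}$ contribute $\lesssim(\lambda^2/\ell+\lambda^4)B^2$.
- All other terms contribute $\lesssim\Theta^{-1}(\lambda^2B^4+\lambda^4\Theta^4B^2)$.

Put $B_*=\lambda\Theta^{9/4}$ and
$$\mathcal G=\{m+\rho\in E_{\ell_*}:\ |m|\le2B_*,\ \|\rho\|_\infty\le\ell_*^{-1/2}\ln^3n\},$$
where $\rho$ has mean zero. Let $\mathsf P$ be the probability measure proportional to $1_{\mathcal G}\,e^{-W_{\ell_*}}dQ$.

**Proposition 6.** *The law of $\psi_{\ell_*}$ is $(1+O(1/n))\mathsf P$ plus a positive measure of negligible mass.*

*Proof.* Let $B=2^jB_*\le n^{2/5}$ and $\ell=\ell_*B_*/B$. Then $\lambda\ell B=\Theta^{-3/4}$ and $B^2\ell\ge\Theta^{3/2}$, so (14) applies.

If (13) holds and $B\le|\bar X|\le2B$, then $B/2\le|m|\le3B$ and the path is good for $(\ell,4B)$. Use Lemma 3 to compare this event with $|m|\le B/4$, at the same $\rho$. By (14) its probability is at most $C\exp(-c\lambda^2B^4L^3)\le Ce^{-c\Theta^9}$.

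Summing over $j$ shows that $|\bar X|\le B_*$ except with negligible probability. Now apply (13) and Lemma 3 with $(\ell_*,3B_*)$. ∎

All moments of $X$ and $\xi$ are polynomially bounded in $n$. Negligible events therefore do not affect the moments below. From now on $\ell=\ell_*$, $\psi=\psi_{\ell_*}$ and $W=W_{\ell_*}$.

### 3.3 Critical coupling

We prove (a). Put $y=|m|/(\lambda\Theta^2)$. At $\tau=\pm\Theta^4$, equation (14) gives on $\mathcal G$
$$W=\mathrm{const}+L^3\lambda^6\Theta^8\big[\tfrac3{32}y^4\mp\tfrac12y^2+\mathrm{err}\big],\qquad|\mathrm{err}|\lesssim\Theta^{-1/2}(1+y^4).\tag{15}$$
Note that $L^3\lambda^6\ge1$. By (5), $M-L^3m$ is Gaussian with variance $O(L^3)$, which is of lower order in both cases.

For $\tau=\Theta^4$, compare values of $m$ at fixed $\rho$. This shows that $y^2$ concentrates at $8/3$, with negligible tails. Thus $U_L\to2/3$ and $\chi\sim4\tau L^3/(3n)$.

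For $\tau=-\Theta^4$, the same comparison lets us restrict to $y\le\Theta^{-1/8}$. On this convex set, Lemma 2 and (11) show that $\nabla^2W=\mu\,\mathrm{Id}+o(\mu)$ in operator norm, with $\mu=|\tau|\lambda^4$.

Let $\Phi(m)$ be minus the logarithm of the marginal density of $m$. Then
$$\nabla^2\Phi=\mathbb E[\nabla_m^2W\mid m]-\mathrm{Cov}(\nabla_mW\mid m).$$
The Brascamp–Lieb inequality [11] states that $\mathrm{Var}\,F\le a^{-1}\mathbb E|\nabla F|^2$ for a density on a convex set whose potential has Hessian at least $a$. The $\rho$-gradient of $\nabla_mW$ has norm $o(\mu L^{3/2})$, so the covariance is $o(\mu L^3)$.

Hence $\nabla^2\Phi=\mu L^3(\mathrm{Id}+o(1))$, and $\nabla\Phi(0)=0$ by threefold symmetry. It follows that $\sqrt{\mu L^3}\,m$ tends to a standard planar Gaussian, with all moments. Thus $U_L\to1/3$ and $\chi\sim n^2/|\tau|$. ∎

### 3.4 Critical amplitudes

We prove (b) in three steps.

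*The magnetization is not too small.* Put $r_0=\ell L^{-3/2}$. By (11), the Hessian of $W$ in $m$ is at most $L^3\ell^{-2}$. Given $\rho$, the density of $m$ on $|m|\le r_0$ is therefore within a constant factor of the exponential of a linear function. The angular average of such an exponential increases with $|m|$. Hence $\mathsf P(|m|\ge r_0/2)\ge c$.

The eight blocks are related by even translations, so
$$\Big\|\sum_{x\in\Lambda}\psi_x\Big\|_2\ge c\ell L^{3/2},\qquad\Big\|\sum_{x\in I}\psi_x\Big\|_2\ge c\ell L^{3/2}.\tag{16}$$

*The coarse field determines the blocks.* By (5),
$$M_I-\sum_{x\in I}\psi_x=\langle f,X\rangle-\langle1_I,\xi_\ell\rangle,\qquad f=(1-T_\ell)1_I .$$
Since $L/2$ is even, $f$ sums to zero on each sub-lattice. We use the bound $|\hat1_I(p)|\le C\prod_i\min(L,|p_i|^{-1})$, which gives $L^{-3}\sum_p\omega^{1/2}|\hat 1_I|^2\lesssim L^2$.

Where $\omega\le3/2$, we have $(1-T_\ell)^2/\omega'\le C\ell^3\omega^{1/2}$. Elsewhere $\hat1_I$ is bounded and $L^{-3}\sum1/\omega'\le C$. Thus $\langle f,A'^{-1}f\rangle\lesssim L^2\ell^3$.

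The covariance of $\xi_\ell$ is at most $\frac14+C\ell^3\omega^{1/2}$, and $L\le\ell^3$. With Lemma 5 we get
$$\Big\|M_I-\sum_{x\in I}\psi_x\Big\|_p\lesssim L\ell^{3/2}.\tag{17}$$
Relative to (16), this is $\lesssim(\ell/L)^{1/2}\le\Theta^{-3/2}$.

*The coarse fields have the same law.* The set $\mathcal G$ and the measure $Q$ are common to both models. By part 2 of Lemma 2 and (11), their potentials differ on $\mathcal G$ by a constant plus a term
$$\lesssim L^3\ell_*^{-3}B_*^2=L^3n^{-4}\Theta^{27/2}.$$
For $L\le n^{4/3-\varepsilon}$ this term is $O(n^{-\varepsilon})$. The two measures $\mathsf P$ then have density ratio $1+O(n^{-\varepsilon})$.

Couple the coarse fields maximally. On the event that they disagree, each law is bounded by $O(n^{-\varepsilon})$ times itself, plus a negligible measure. So corresponding block sums, and total sums, differ in $L^p$ by a relative amount $O(n^{-\varepsilon/p})$. Sample the spins conditionally on the coarse fields and apply (16) and (17). This proves (b). ∎

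**Corollary.** *Under the hypotheses of (b), the Potts and XY values of $\chi$, $1-U_L$ and $1-U_{L/2}$ have ratios $1+O(n^{-c})$. Their values of $NN$ differ by $O(n^{-c})$.*

This follows from the triangle and Cauchy–Schwarz inequalities.

### 3.5 Critical exponents

The shift $c_n$ does not depend on $L$. For $2L\le n^{4/3-\varepsilon}$, the finite-size estimator $\log_2(\chi_{2L}/\chi_L)$ of $\gamma/\nu$, used in [3], therefore agrees in the two models up to $O(n^{-c})$. This holds at every coupling in the window.

The theorem does not control derivatives with respect to $K$, so it does not cover the slope estimator of $\nu$.

### 3.6 Symmetry of the order parameter

We prove (c). Both $\mathcal G$ and $Q$ are rotation invariant. By part 3 of Lemma 2, a rotation changes $W$ on $\mathcal G$ by
$$\lesssim L^3\ell_*^{-4}B_*^2=L^3n^{-5}\Theta^{33/2}.$$
For $L\le n^{5/3-\varepsilon}$ this is $O(n^{-\varepsilon})$. The coupling of section 3.4 now gives (c). ∎

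Taking $\theta=\pi/6$ shows in particular that $|\langle M^6\rangle|\le Cn^{-c}\langle|M|^6\rangle$.

To prove (d), we compute the anisotropy of $w_{4,6}$ on constant fields. The terms of top degree $k=r+2$ solve (7) without the Laplacian. Their sum is therefore the formal stationary value in $\zeta$ of
$$\tfrac12\langle\zeta,G_\ell^{-1}\zeta\rangle+\sum_xV_{\rm top}(\psi_x+\zeta_x),$$
where $V_{\rm top}=n(H_x(z)-|z|^2)$ at $b=1$.

For constant $\psi=\sqrt{2n}\,z$, the stationary $\zeta$ is a constant plus $(-1)^x\sqrt{2n}\,u$. Through sixth order, the constant part contributes only rotation-invariant terms. Since $\hat G(\boldsymbol\pi)=\frac12$, what remains per site is $n$ times
$$\tfrac12[H(z+u)+H(u-z)]-|z|^2+|u|^2 .$$
By (6), its lowest-order part is $2|u|^2-\mathrm{Re}(z^2u)+\frac12|z|^4$, which is stationary at $u=\bar z^2/4$.

At this point the last four terms of (6), together with $-\frac13\mathrm{Re}\,u^3$, give $\mathrm{Re}\,z^6$ the coefficient
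$$\tfrac1{16}-\tfrac18+\tfrac1{15}-\tfrac1{192}=-\tfrac1{960}.$$
So the anisotropic part of $\lambda^4w_{4,6}(m)$ is $-\lambda^4L^3\,\mathrm{Re}\,m^6/7680$.

Now let $\tau=\Theta^4$. By (15), $|m|$ is of order $\lambda\Theta^2$, and $\|\rho\|_\infty/|m|\lesssim\Theta^{-1/2}$. By part 3 of Lemma 2, the anisotropic terms with $r\ge6$ are $\lesssim\Theta^{-1}\lambda^4|m|^6L^3$. For $\arg m=0$ we obtain
$$W(e^{\mathrm i\theta}\psi)-W(\psi)=-t\,(\cos6\theta-1+o(1)),\qquad t=\lambda^4|m|^6L^3/7680 .$$
For $L\ge n^{5/3}$ we have $t\ge c\Theta^{12}\to\infty$. Conditionally on the rotation orbit of $\psi$, the angle of $m$ therefore concentrates where $\cos6\theta=1$. The same holds for the angle of $M$. This proves (d). ∎

These six directions are those of the broken-sublattice-symmetry states, in which one sub-lattice favours a single colour.

## 4. Discussion of the results

Gottlob and Hasenbusch [3] compared three cumulants numerically at the critical coupling, for $n=1$ and $L\le64$. Part (b) proves, for large $n$, agreement of the whole joint law of the block magnetizations. It holds at every coupling in the window, with an error that is a power of $1/n$. Part (c) proves, for large $n$, the isotropy that they observed in histograms.

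The dimensionless quartic coupling at scale $L$ is of order $L/n$. The theorem lets it diverge like a power of $n$, so this is not a statement about the Gaussian or mean-field regime. It reaches the large-size end of the crossover studied numerically for medium-range Ising models by Luijten [12].

Parts (c) and (d) exhibit rigorously the mechanism described by Oshikawa [6]. At the same coupling $\tau=\Theta^4$, the system is ordered and isotropic for $L\le n^{5/3-\varepsilon}$, but has six peaks for $L\ge n^{5/3}$. Hence $5/3$ cannot be increased in (c). We do not claim that $4/3$ is optimal in (b). Mean-field and cluster-variation calculations had already favoured the broken-sublattice-symmetry states [13].

Rigorous work on the hypercubic anti-ferromagnet includes long-range order at low temperature in high dimensions [14]. That work does not treat the critical region.

Closest in spirit are the weak universality theorems for the dynamical $\Phi^4_3$ model [15] and for the three-dimensional Ising–Kac dynamics [16]. They concern scalar fields on a torus whose size is a fixed multiple of the Ginzburg length. Here the field has two components, the continuous symmetry is absent microscopically, and the ratio of $L$ to the Ginzburg length may diverge.

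Several ingredients are borrowed. Representing a $\phi^4$ variable by many spins goes back to Simon and Griffiths [17]. Inductive power counting with (7) is due to Polchinski and to Keller, Kopper and Salmhofer [8]. The stochastic form of the flow is reviewed in [18]. The use of a truncated flow with a controlled remainder follows [19].

The theorem gives no new numerical value for $K_c$ at $n=1$, or for the XY exponents. For the exponents we refer to $\nu=0.67169(7)$ and $\eta=0.03810(8)$ from [20].

## 5. Conclusions

For large $n$, the three-dimensional AF 3-state Potts model with $n$ spins per site has the finite-size critical amplitudes of the XY model with $2n/3$ rotators per site. We proved this up to sizes $n^{4/3-\varepsilon}$, and proved restoration of $U(1)$ symmetry up to the optimal scale $n^{5/3-\varepsilon}$.

The full conjecture of [2] concerns $n=1$ and $L\to\infty$. It is not settled here, and neither is the continuity of the transition in infinite volume at fixed $n$.
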